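\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs,hyperref}

\newcommand{\lm}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\tL}{\tilde L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Local Hamiltonian Structures of the Rational Reductions\\ of the 2D Toda Hierarchy}
\author{Claude}
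\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all local Hamiltonian structures of the rational reductions of the 2D Toda hierarchy, a three-parameter family whose simplest member is the Ablowitz-Ladik hierarchy. These structures are mutually compatible and span a space of dimension one, two or three. In particular, Takasaki's generalized Ablowitz-Ladik hierarchies are all tri-Hamiltonian, the Ablowitz-Ladik hierarchy has no fourth local structure, and the reduction of bidegree $(a,b)$ has no local bihamiltonian structure when $a,b\ge2$. We also compute the central invariants of all the bihamiltonian structures that occur.

\medskip
\noindent\textbf{Keywords}\ \ Ablowitz-Ladik hierarchy; rational reduction; 2D Toda hierarchy; tri-Hamiltonian structure; central invariant
\end{abstract}

\tableofcontents

\section{Introduction}

The Ablowitz-Ladik hierarchy consists of commuting symmetries of an integrable discretization of the nonlinear Schr\"odinger equation \cite{AL}. In suitable unknown functions $P,Q$ it is the relativistic Toda hierarchy, with Lax operator
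\[L=(1-Q\La^{-1})^{-1}(\La-P),\]
where $\La$ is the shift operator. Brini conjectured that it governs the equivariant Gromov-Witten invariants of local $\mathbb{CP}^1$ \cite{Brini}, and this raised the question of its bihamiltonian structure \cite{BCR}. Li, Liu, Qu and Zhang \cite{LLQZ} proved that it has three compatible local Hamiltonian operators, and that the first two have central invariants $\frac1{24}$. For the relativistic Toda lattice the three brackets go back to \cite{OFZR}.

Brini, Carlet, Romano and Rossi \cite{BCRR} placed this hierarchy in a family, the (generalized) rational reductions of the 2D Toda hierarchy, and extended Brini's conjecture to it. The Lax operators are
\begin{equation}\label{AB}
L=B^{-1}A,\qquad A=\sum_{j=0}^a\al_j\La^{n-j},\qquad B=\sum_{j=0}^b\beta_j\La^{-j},\qquad \al_0=\beta_0=1.
\end{equation}
Throughout the paper
\begin{equation}\label{range}
a,b,n\ge1,\qquad m:=n-a+b\ne0,\qquad N:=a+b.
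\end{equation}
There are $N$ unknown functions, and the symbol $\lm(p)=A(p)/B(p)$ behaves like $p^n$ at infinity and like a multiple of $p^m$ at zero.

The case $n=a$, $m=b$ is called the reduction of bidegree $(a,b)$. One Hamiltonian structure for it was found in \cite{BCRR}, where further structures of the dispersionless limit were also obtained for special members of the family. Qu and Zhao constructed a second local structure, with full dispersion, for the bidegrees $(2,1)$ and $(1,2)$ \cite{QZ1}, and then for $(a,1)$ \cite{QZ2}. Liu, Qu and Wu \cite{LQW} recently proved that the central invariants in bidegree $(a,1)$ equal $\frac1{24}$. The case $n=1$, $a=b$ is the generalized Ablowitz-Ladik hierarchy, which Takasaki met in topological string theory \cite{Takasaki}. Zhang, Zhao and Li \cite{ZZL} considered its asymmetric versions $n=1$, $a\neq b$, and for $(a,b)=(3,1)$ they found a local tri-Hamiltonian structure and its central invariants. To our knowledge, these are the only members of the family \eqref{range} that were known to be locally bihamiltonian, and no upper bound on the number of local structures was known.

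In this paper we settle the question for the whole family. Let $\cV$ be the space of polynomials $f(z)=f_0+f_1z+f_2z^2$ such that
\begin{equation}\label{adm}
f_0=0\quad\text{if } m\ge2,\qquad\qquad f_2=0\quad\text{if } n\ge2\text{ or }m\le-2.
\end{equation}
To each $f\in\cV$ we attach, linearly in $f$, an explicit local Hamiltonian operator $\cP[f]$ for which all flows of the hierarchy are Hamiltonian (Theorems \ref{thm-flows} and \ref{thm-ham}). We then show that there are no other local Hamiltonian structures, even for the first flow alone (Theorem \ref{thm-class}). This converse assumes neither compatibility nor a hydrodynamic limit. Hence the number of independent local Hamiltonian structures is exactly
\begin{equation}\label{count}
\dim\cV=\begin{cases}3,& n=1\text{ and }m=\pm1,\\ 1,& n\ge2\text{ and }m\ge2,\\ 2,&\text{otherwise.}\end{cases}
\end{equation}
So the tri-Hamiltonian members form two infinite series, $a=b$ and $a=b+2$ with $n=1$, whose first terms are the examples of \cite{LLQZ} and \cite{ZZL}. On the other hand, the theorem of \cite{QZ2} has no extension to any bidegree $(a,b)$ with $a,b\ge2$. We also obtain one formula for the central invariants of all pairs $(\cP[f],\cP[g])$ (Theorem \ref{thm-ci}). It gives $\frac1{24}$ for $(\cP[1],\cP[z])$ and $-\frac1{24}$ for $(\cP[z^2],\cP[z])$, whenever these pairs exist.

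The construction applies the quadratic $r$-matrix bracket \cite{STS} to two members of the pencil $A-zB$. For the members $A$ and $B$ this is known \cite{Suris,BCRR,Izosimov}. Letting the two members vary is in the spirit of the work of Antonowicz and Fordy on energy-dependent operators \cite{AF}, and the resulting triple is a counterpart of the linear, quadratic and cubic brackets of \cite{LP,OR}. For the converse we reduce the problem to a linear system of the kind studied by Tsarev and Ferapontov \cite{Tsarev,Ferapontov}, and solve it by counting the zeros of a quadratic differential on the Riemann sphere.

Sec.\,2 recalls the hierarchy. In Sec.\,3 we define the operators $\cP[f]$ and represent the flows by them, and in Sec.\,4 we prove that they are Hamiltonian. Sec.\,5 deals with the central invariants and Sec.\,6 with the classification. Sec.\,7 contains concluding remarks.

\section{The rational reductions of the 2D Toda hierarchy}

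Let $M\subset\mathbb C^N$ be the set of $(\al_1,\dots,\al_a,\beta_1,\dots,\beta_b)$ with $\al_a\beta_b\ne0$. For a connected open set $U\subset M$, let $\cA=\cA(U)$ be the ring of polynomials in the $x$-derivatives of the unknown functions, with coefficients holomorphic on $U$. It is graded by the number of $x$-derivatives, and we give $\p_x$ degree one. Difference operators have coefficients in $\cA[[\ve]]$, on which $\La$ acts as $e^{\ve\p_x}$. For $X=\sum X_k\La^k$ we put
\[X_+=\sum_{k\ge0}X_k\La^k,\quad X_-=X-X_+,\quad \res X=X_0,\quad \Tr X=\int\res X\,dx,\]
so that $\Tr XY=\Tr YX$. The support of $X$ is the set of $k$ with $X_k\neq0$.

The operator $L$ has an expansion $L_\infty=\La^n+\cdots$ in decreasing powers of $\La$, and an expansion $L_0$ in increasing powers which starts with $\La^m$. Since $1+\La+\dots+\La^{k-1}$ is invertible in $\mathbb C[[\ve\p_x]]$, the powers $L_\infty^{k/n}$ and $L_0^{k/m}$, $k\in\mathbb Z$, are defined, the latter after a local choice of $(\al_a/\beta_b)^{1/m}$. In either expansion we put $\tL^\nu=BL^\nu B^{-1}$. Then
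\begin{equation}\label{intertwine}
\tL^\nu D=DL^\nu,\qquad D=A,B.
\end{equation}

\begin{defn}[\cite{BCRR}]
The rational reduction with Lax operator \eqref{AB} consists of the flows
\begin{equation}\label{flows}
\ve\frac{\p D}{\p t_k}=(\tL_\infty^{k/n})_+D-D(L_\infty^{k/n})_+,\qquad
\ve\frac{\p D}{\p s_k}=(\tL_0^{-k/m})_-D-D(L_0^{-k/m})_-,
\end{equation}
where $D=A,B$ and $k\ge1$.
\end{defn}

By \eqref{intertwine}, exchanging the projections $+$ and $-$ only changes the sign of the right hand sides. This shows that the form \eqref{AB} is preserved. The flows imply the Lax equations $\ve L_{t_k}=[(L_\infty^{k/n})_+,L]$ and $\ve L_{s_k}=[(L_0^{-k/m})_-,L]$.

\begin{defn}
A \emph{local operator} on $U$ is a series $\cP=\sum_{k\ge0}\ve^k\cP^{(k)}$, where each $\cP^{(k)}$ is an $N\times N$ matrix with entries in $\cA[\p_x]$. It is \emph{Hamiltonian} if it is skew-adjoint and its bracket satisfies the Jacobi identity.
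\end{defn}

This notion of locality covers the operators of \cite{LLQZ,QZ2,ZZL}. It includes every finite difference operator whose coefficients are holomorphic near constant sequences.

\section{Hamiltonian representations of the flows}

Let $I$ be the smallest interval of integers that contains $I_A=[n-a,n]$ and $I_B=[-b,0]$. We use three spaces of pairs $(A,B)$,
\[M\subset S\subset E.\]
In $S$ the supports lie in $I_A$ and $I_B$, but $\al_0,\beta_0$ are unknown functions with values near $1$. In $E$ both operators may have support $I$; here $\al_0,\beta_0$ still denote the coefficients of $\La^n$ in $A$ and of $\La^0$ in $B$. The coefficients that vanish on $S$ are called \emph{extra}. A covector on $E$ is written as a pair of operators $(X,Y)$, acting by $\Tr(X\delta A+Y\delta B)$.

Define
\[r(X)=\frac12\sum_k\sgn(k)X_k\La^k,\qquad J(U,X,V)=r(UX)V-U\,r(XV),\qquad \pi(D)X=J(D,X,D).\]
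For $D=\sum_{k\in I}d_k\La^k$, the map $\pi(D)$ is the matrix difference operator
\begin{equation}\label{pi}
\pi^{ij}(D)=\frac12\sum_{k+l=i+j}\bigl(\sgn(k-j)-\sgn(l-j)\bigr)\,d_k\La^{k-j}d_l .
\end{equation}
It is skew-adjoint because $r$ is, and its entries vanish unless $i,j\in I$. Put $\pi(A,B)=\pi(A+B)-\pi(A)-\pi(B)$, and for $f=f_0+f_1z+f_2z^2$ define on $E$ the operator
\begin{equation}\label{Pi}
\Pi[f]=f_0\begin{pmatrix}\pi(A,B)&\pi(B)\\ \pi(B)&0\end{pmatrix}
+f_1\begin{pmatrix}\pi(A)&0\\0&-\pi(B)\end{pmatrix}
-f_2\begin{pmatrix}0&\pi(A)\\ \pi(A)&\pi(A,B)\end{pmatrix}.
\end{equation}

To pass from $E$ to $M$ we use the gauge transformations
\begin{equation}\label{gauge}
D\mapsto e^{\psi_1}\iota_{\psi_2}(D),\qquad D=A,B,
\end{equation}
where $\psi_1,\psi_2$ are functions of $x$, and $\iota_\psi$ is the automorphism that fixes functions and sends $\La$ to $e^\psi\La$. They multiply the coefficient $d_k$ of $\La^k$ by $\exp\bigl(\psi_1+\frac{\La^k-1}{\La-1}\psi_2\bigr)$. The pair with $\al_0=\beta_0=1$ that is gauge equivalent to $(A,B)$ has the gauge invariant coefficients
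\begin{equation}\label{dbar}
\bar d_k=\frac{d_k}{\beta_0}\exp\Bigl(-\frac{\La^k-1}{\La^n-1}\log\frac{\al_0}{\beta_0}\Bigr).
\end{equation}
The fraction is a power series in $\ve\p_x$ with constant term $k/n$. At the points of $M$ the linearization of \eqref{dbar} is
\begin{equation}\label{K}
\cK:\quad \delta\bar d_k=\delta d_k-d_k\,\delta\beta_0-d_k\frac{\La^k-1}{\La^n-1}(\delta\al_0-\delta\beta_0).
\end{equation}
The map $\cK$ fixes the vectors tangent to $M$, and kills $(hA,hB)$ and $(Ah,Bh)$ for every function $h$. Therefore every covector in the image of the adjoint $\cK^*$ satisfies
\begin{equation}\label{moment}
\res(AX+BY)=\res(XA+YB)=0.
\end{equation}

\begin{lem}\label{lem-tangent}
Let $f\in\cV$. At the points of $M$, the rows and columns of $\cK\,\Pi[f]\,\cK^*$ that belong to the extra coefficients vanish.
\end{lem}

\begin{proof}
By skew-adjointness it suffices to treat the rows. So we must show that $(\dot A,\dot B)=\Pi[f](X,Y)$ is tangent to $S$ when \eqref{moment} holds. We have
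\begin{equation}\label{rforms}
r(X)=X_+-\tfrac12\res X-\tfrac12X=-X_--\tfrac12\res X+\tfrac12X,
\end{equation}
and the terms $\pm\frac12X$ cancel in $J$. Hence, if $U,V$ are supported in an interval, so is $J(U,X,V)$, and its term at an endpoint $e$ of the interval is
\begin{equation}\label{end}
\pm\tfrac12\bigl(\res(UX)\,V_e\La^e-U_e\La^e\res(XV)\bigr),
\end{equation}
with the sign $+$ at the lower endpoint. Now
\begin{align*}
\dot A&=J(A,f_1X-f_2Y,A)+f_0R_A,& R_A&=J(A,X,B)+J(B,X,A)+J(B,Y,B),\\
\dot B&=J(B,f_0X-f_1Y,B)-f_2R_B,& R_B&=J(B,Y,A)+J(A,Y,B)+J(A,X,A).
\end{align*}
The first terms are supported in $I_A$ and $I_B$ respectively, and $R_A,R_B$ are supported in $I$.

If $f_0\neq0$, then $m\le1$, so $I\setminus I_A$ is empty or consists of the lower endpoint $e$ of $I$. In the latter case $A_e=0$, and by \eqref{end} the term of $R_A$ of degree $e$ is
\[\tfrac12\bigl(\res(AX+BY)\,B_e\La^e-B_e\La^e\res(XA+YB)\bigr)=0.\]
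If $f_2\ne0$, then $n=1$ and $m\ge-1$, so $I\setminus I_B$ consists of endpoints of $I$. The same computation, with $(A,X)$ and $(B,Y)$ exchanged, shows that $R_B$ has no terms there.
\end{proof}

\begin{defn}
For $f\in\cV$, let $\cP[f]$ be the remaining $N\times N$ block of $\ve^{-1}\cK\,\Pi[f]\,\cK^*$ on $M$. We write $\cP_1=\cP[1]$, $\cP_2=\cP[z]$, $\cP_3=\cP[z^2]$ whenever these are defined.
\end{defn}

Since $\pi(D)$ vanishes at $\ve=0$, the operator $\cP[f]$ is local. Its coefficient of $\ve^k$ is homogeneous of degree $k+1$. For $n=1$ the fraction in \eqref{K} is a Laurent polynomial in $\La$, so $\ve\cP[f]$ is a finite difference operator with polynomial coefficients.

Let $\omega$ be a covector on $M$, and let $(X,Y)$ be any covector on $E$ that agrees with $\omega\circ\cK$ on the vectors tangent to $S$. It differs from $\cK^*\omega$ only in the components dual to the extra coefficients, on which $\cK$ acts identically. So Lemma \ref{lem-tangent} gives
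\begin{equation}\label{rule}
\ve\cP[f]\,\omega=\cK\,\Pi[f](X,Y).
\end{equation}

\begin{thm}\label{thm-flows}
For $\nu\ne0$ let $H_\nu=\frac1\nu\Tr L_\infty^\nu$ and $G_\nu=\frac1\nu\Tr L_0^\nu$. If $z^j\in\cV$, then for all $k\ge1$
\begin{equation}\label{hamform}
\frac{\p}{\p t_k}=\cP_{j+1}\,\delta H_{1-j+k/n},\qquad \frac{\p}{\p s_k}=-\cP_{j+1}\,\delta G_{1-j-k/m},
\end{equation}
where $\delta$ denotes the variational gradient. When the subscript is zero, the Hamiltonians are
\[H_0=\frac1a\int\log\al_a\,dx,\qquad
G_0=\begin{cases}\int\log(\al_a/\beta_b)\,dx,& m=1,\\[2pt] \int\log(\al_a/\beta_b)\,dx-H_0,& m=-1.\end{cases}\]
\end{thm}

\begin{proof}
Fix one of the two expansions, and put $X_\nu=L^\nu B^{-1}$ and $T_\nu D=r(\tL^\nu)D-D\,r(L^\nu)$. From $AX_\nu=BX_{\nu+1}=\tL^{\nu+1}$ and $X_\nu A=X_{\nu+1}B=L^{\nu+1}$ we get
\[\pi(A)X_\nu=T_{\nu+1}A,\qquad \pi(B)X_\nu=T_\nu B,\qquad \pi(A,B)X_\nu=T_\nu A+T_{\nu+1}B.\]
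Substitution in \eqref{Pi} gives
\begin{equation}\label{lenard}
\Pi[z^j](X_{\nu-1},-X_\nu)=(T_{\nu-1+j}A,\;T_{\nu-1+j}B),\qquad j=0,1,2.
\end{equation}
By \eqref{intertwine} and \eqref{rforms}, the map $\cK$ sends $(T_\nu A,T_\nu B)$ to the vector $\dot D=(\tL^\nu)_+D-D(L^\nu)_+$. This vector is $\ve\p/\p t_k$ for $L_\infty^{k/n}$, it is $-\ve\p/\p s_k$ for $L_0^{-k/m}$, and it is zero for $L_\infty^{-1}$.

Let $\nu\ne0$. The density $\res L^\nu$ is defined on $S$ and is gauge invariant, so $\frac1\nu\Tr L^\nu$ is the pull-back by \eqref{dbar} of its restriction to $M$. Since $\delta L=B^{-1}(\delta A-\delta B\,L)$, its differential on $S$ is $(X_{\nu-1},-X_\nu)$. Now \eqref{hamform} follows from \eqref{rule} and \eqref{lenard}.

The subscript zero occurs only for $k=1$, in three cases: for $H$ when $j=2$, $n=1$; for $G$ when $j=0$, $m=1$; and for $G$ when $j=2$, $n=1$, $m=-1$. Consider on $S$ the functionals
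\[F_\infty=\int\log\frac{\al_0}{\beta_0}\,dx,\qquad F_0=\int\log\frac{\al_a}{\beta_b}\,dx,\qquad C=\int\log\frac{\al_a}{\al_0}\,dx.\]
The differentials of $F_\infty$ and $F_0$ are $(A^{-1},-B^{-1})=(X_{-1},-X_0)$ in the respective expansions, so \eqref{lenard} applies to them with $\nu=0$. The differential of $C$ is $(X,0)$, where $X$ is the difference of the two expansions of $A^{-1}$. It is killed by $\Pi[z^2]$, since $AX=XA=0$. By \eqref{dbar}, the functionals $\int\log\al_a\,dx$ and $\int\log(\al_a/\beta_b)\,dx$ on $M$ pull back to $C+\frac anF_\infty$ and $F_0-\frac mnF_\infty$. The three cases now follow from \eqref{rule}.
\end{proof}

\section{Bihamiltonian and tri-Hamiltonian structures}

We use the following known fact: \emph{the operator \eqref{pi} is Hamiltonian on the space of difference operators supported in a given finite interval.} It defines the quadratic bracket of the skew-symmetric $r$-matrix $r$ \cite{STS}; see \cite{Izosimov} for difference operators on periodic lattices. Its Jacobi identity is a set of identities between difference polynomials, so it holds equally when $\La=e^{\ve\p_x}$.

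\begin{thm}\label{thm-ham}
The operators $\cP[f]$, $f\in\cV$, are Hamiltonian and mutually compatible. In particular, if $n=1$ and $a=b$ or $a=b+2$, then $(\cP_1,\cP_2,\cP_3)$ is a local tri-Hamiltonian structure of the hierarchy.
\end{thm}

\begin{proof}
Put $D_z=A-zB$, so that $\pi(D_z)=\pi(A)-z\pi(A,B)+z^2\pi(B)$. The block of $\Pi[f]$ that gives the bracket of $D_z$ with $D_{z'}$ is
\begin{equation}\label{pencil}
\begin{pmatrix}1&-z\end{pmatrix}\Pi[f]\begin{pmatrix}1\\-z'\end{pmatrix}=\frac{f(z')\,\pi(D_z)-f(z)\,\pi(D_{z'})}{z'-z},
\end{equation}
as one checks for $f=1,z,z^2$. Suppose that $f$ has two distinct roots $z_1,z_2$, and take the coefficients of $D_{z_1},D_{z_2}$ as coordinates on $E$. By \eqref{pencil}, in these coordinates
\[\Pi[f]=f'(z_1)\,\pi(D_{z_1})\oplus f'(z_2)\,\pi(D_{z_2}),\]
which is Hamiltonian. The Jacobi identity is quadratic in $f$, so it holds for every $f$ of degree at most two.

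The automorphisms $\iota_\psi$, and conjugation by a function, commute with $r$ and preserve $\res$. So the transformations \eqref{gauge} preserve $\pi$, and hence $\Pi[f]$. Make the invertible change of unknown functions from the $d_k$ to $\log\beta_0$, $\log(\al_0/\beta_0)$ and the nonconstant $\bar d_k$. The transformations \eqref{gauge} fix the $\bar d_k$ and add arbitrary functions of $x$ to the two logarithms. Therefore, in the new unknowns, the coefficients of $\Pi[f]$ depend only on the $\bar d_k$ and their derivatives. It follows that the block of $\Pi[f]$ belonging to the $\bar d_k$ is itself Hamiltonian.

For $f\in\cV$, Lemma \ref{lem-tangent} says that the vanishing of the extra coefficients defines a Poisson submanifold for this block. The induced operator is $\ve\cP[f]$, which is thus Hamiltonian. Compatibility follows from linearity in $f$.
\end{proof}

\begin{ex}
For $A=\La-P$ and $B=1-Q\La^{-1}$, the first columns of $\ve\cP_1$, $\ve\cP_2$, $\ve\cP_3$ in the unknowns $P,Q$ are
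\[\begin{pmatrix}\Delta\\ Q(\La^{-1}-1)\end{pmatrix},\qquad
\begin{pmatrix}0\\ Q(1-\La^{-1})P\end{pmatrix},\qquad
-\begin{pmatrix}P\Delta P\\ Q(1+\La^{-1})\Delta P+Q(1-\La^{-1})P^2\end{pmatrix},\]
where $\Delta=Q\La^{-1}-\La Q$. They agree with the operators of \cite{LLQZ}, the third up to an overall sign.
\end{ex}

\section{Central invariants of the bihamiltonian structures}

Write $\lm(p)=A(p)/B(p)=p^m\sA(p)/\sB(p)$, with monic polynomials $\sA,\sB$ of degrees $a,b$. Then
\begin{equation}\label{W}
\lm'=\frac{p^{m-1}W}{\sB^2},\quad W=m\sA\sB+p(\sA'\sB-\sA\sB'),\qquad \delta\lm=\frac{p^m(\sB\,\delta\sA-\sA\,\delta\sB)}{\sB^2}.
\end{equation}
The polynomial $W$ has degree $N$, and $W(0)\ne0$. We work where $\sA\sB$ has simple roots. There $W$ is prime to $\sA\sB$, and $\sB\,\delta\sA-\sA\,\delta\sB$ identifies the tangent space of $M$ with the polynomials of degree less than $N$.

\begin{lem}\label{lem-coord}
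At a generic point of $M$ the roots $p_1,\dots,p_N$ of $W$ are simple, and the critical values $u^i=\lm(p_i)$ are local coordinates.
\end{lem}

\begin{proof}
Near a generic point, the distinct roots $p_1,\dots,p_k$ of $W$ are holomorphic and have constant multiplicities $l_i$, with $\sum l_i=N$. Let a tangent vector $\delta$ annihilate all the functions $\lm(p_i)$. Since $\lm-\lm(p_i)$ is divisible by $(p-p_i)^{l_i+1}$, the function $\delta\lm$ is divisible by $(p-p_i)^{l_i}$. So $\sB\,\delta\sA-\sA\,\delta\sB$ has $N$ zeros, and $\delta=0$. Thus the $k$ differentials $d(\lm(p_i))$ span the cotangent space, and $k=N$.
\end{proof}

From now on we stay near such a point, with distinct $u^i$, and put $\eta_i=p_i^2\lm''(p_i)$.

We recall the central invariants of \cite{LZ,DLZ}. Let $(\cQ_1,\cQ_2)$ be a local bihamiltonian structure whose coefficient of $\ve^k$ has degree $k+1$. The \emph{symbol} $\sigma_l(\xi)=\sum_{k\ge0}\sigma_{l,k}\xi^{k+1}$ of $\cQ_l$ is obtained from $\ve\cQ_l$ by taking the unknown functions constant and replacing $\ve\p_x$ by $\xi$. The structure is semisimple if, in some coordinates $v^i$, one has $\sigma_{1,0}=\diag(\rho_i)$ and $\sigma_{2,0}=\diag(v^i\rho_i)$ with $\rho_i\ne0$. Its central invariants are then
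\[c_i=\frac1{3\rho_i^2}\Bigl(\sigma^{ii}_{2,2}-v^i\sigma^{ii}_{1,2}+\sum_{k\ne i}\frac{(\sigma^{ki}_{2,1}-v^i\sigma^{ki}_{1,1})^2}{\rho_k(v^k-v^i)}\Bigr).\]
The matrices $\sigma_{l,1}$ are antisymmetric. So, by second order perturbation theory, the roots of $\det(\sigma_2-v\sigma_1)=0$ are
\begin{equation}\label{roots}
v=v^i+3\rho_ic_i\,\xi^2+O(\xi^3);
\end{equation}
compare \cite{DLZ2,FL}. As in \cite{LQW}, we compute the symbols through a generating kernel. Our additional observation is that they can be diagonalized simultaneously to all orders in $\xi$.

For a function $F(p)$ write $F^\pm(p)=F(pe^{\pm\xi/2})$. The function $(\lm^+-\lm^-)/\xi$ is even in $\xi$ and equals $p\lm'$ at $\xi=0$. So it has a root $w_i=p_i+O(\xi^2)$ which is even in $\xi$. Taylor expansion in $\log p$ gives
\begin{equation}\label{zi}
z_i:=\lm^+(w_i)=\lm^-(w_i)=u^i+\tfrac18\eta_i\,\xi^2+O(\xi^4).
\end{equation}

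\begin{prop}\label{prop-diag}
Let $\sigma_f$ be the symbol of $\cP[f]$ in the coordinates $u^i$. There are a matrix $\Theta(\xi)$ and series $\omega_i(\xi)$, independent of $f$, such that
\[\Theta(\xi)\,\sigma_f(\xi)\,\Theta(-\xi)^T=\diag\bigl(f(z_i)\,\omega_i\bigr),\]
with $\Theta(0)=\diag(B(p_i))$ and $\omega_i=B(p_i)^2\eta_i\,\xi+O(\xi^3)$. In particular $\sigma_{f,0}=\diag(f(u^i)\eta_i)$.
\end{prop}

\begin{proof}
Take $A,B$ with constant coefficients. To $X(p)=\sum X_kp^k$ attach the operator $\widehat X=\sum X_ke^{\xi(x/\ve+k/2)}\La^k$. For an operator $D$ with constant coefficients we have
\[D\widehat X=\widehat{D^+X},\qquad \widehat XD=\widehat{XD^-}.\]
Under the residue pairing between the modes $\xi$ and $-\xi$, evaluation at $p=w$ is represented by $\delta_w=\sum_{k\in\mathbb Z}(p/w)^k$. We have $D^\pm\delta_w=D^\pm(w)\delta_w$. By \eqref{rforms}, in computing $J$ we may replace $r(\delta_w)$ by $\frac12+\sum_{k>0}(p/w)^k$. Hence $\pi(D)\widehat{\delta_w}$ is the operator attached to the Laurent polynomial
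\[k_D(p,w)=\frac{w+p}{2(w-p)}\bigl(D^+(w)D^-(p)-D^+(p)D^-(w)\bigr).\]

Let $\theta_i$ be the covector that sends $(\delta A,\delta B)=(\widehat U,\widehat V)$ to $U(w_i)-z_iV(w_i)$. Since $D_{z_i}^\pm(w_i)=0$, it kills the gauge directions $(U,V)=(A^\pm,B^\pm)$, for both modes $\pm\xi$. Thus $\theta_i=\theta_i\circ\cK$, and by \eqref{rule} the matrix elements of $\sigma_f$ between the $\theta_i$ are those of $\Pi[f]$. Let $\Theta(\xi)$ be the matrix of the restrictions of the $\theta_i$ to $M$. At $\xi=0$ we have $\theta_i=B(p_i)\,\delta\lm(p_i)=B(p_i)\,du^i$.

By \eqref{pencil}, the $(i,j)$ element is the value at $(z',w)=(z_j,w_j)$ of
\[\frac{f(z')\,k_{D_{z_i}}(w_i,w)-f(z_i)\,k_{D_{z'}}(w_i,w)}{z'-z_i}.\]
The first term of the numerator vanishes identically, and $D^\pm_{z'}(w_i)=(z_i-z')B^\pm(w_i)$. So the expression equals
\[f(z_i)\,\frac{w+w_i}{2(w-w_i)}\bigl(B^-(w_i)D^+_{z'}(w)-B^+(w_i)D^-_{z'}(w)\bigr).\]
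For $j\ne i$ its value is zero. For $z'=z_i$ and $w\to w_i$ it tends to $f(z_i)\omega_i$, where
\[\omega_i=B^+(w_i)B^-(w_i)\,w_i\,(\lm^+-\lm^-)'(w_i)=B(p_i)^2\eta_i\,\xi+O(\xi^3).\qedhere\]
\end{proof}

\begin{thm}\label{thm-ci}
Let $f,g\in\cV$ be linearly independent. At a generic point the bihamiltonian structure $(\cP[f],\cP[g])$ is semisimple, with canonical coordinates $v^i=g(u^i)/f(u^i)$ and central invariants
\[c_i=\frac1{24}\,\frac{f}{fg'-f'g}\,(u^i).\]
In particular, whenever the pair is defined, we have
\begin{center}
\begin{tabular}{ccccccc}
\toprule
&$(\cP_1,\cP_2)$&$(\cP_2,\cP_1)$&$(\cP_1,\cP_3)$&$(\cP_3,\cP_1)$&$(\cP_2,\cP_3)$&$(\cP_3,\cP_2)$\\
\midrule
$c_i$&$\frac1{24}$&$-\frac{u^i}{24}$&$\frac1{48u^i}$&$-\frac{u^i}{48}$&$\frac1{24u^i}$&$-\frac1{24}$\\
\bottomrule
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
Put $h=g/f$. By Proposition \ref{prop-diag}, the $v^i=h(u^i)$ are canonical coordinates, with $\rho_i=h'(u^i)^2f(u^i)\eta_i$, and the roots of $\det(\sigma_g-v\sigma_f)=0$ are $h(z_i)$. By \eqref{zi} these equal $v^i+\frac18h'(u^i)\eta_i\xi^2+O(\xi^4)$. Comparison with \eqref{roots} gives $c_i=1/(24f(u^i)h'(u^i))$.
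\end{proof}

\section{Classification of the local Hamiltonian structures}

An operator $\cP$ is \emph{invariant} under a flow $u_t=F$ if
\begin{equation}\label{inv}
\cP_t=F'\cP+\cP F'^*,
\end{equation}
where $F'$ is the Fr\'echet derivative of $F$. By the Jacobi identity, a Hamiltonian operator is invariant under its Hamiltonian flows. So the following theorem applies to every local Hamiltonian structure of the hierarchy.

\begin{thm}\label{thm-class}
Let $U\subset M$ be a nonempty connected open set. A skew-adjoint local operator on $U$ is invariant under $\p/\p t_1$ if and only if it equals $\cP[f]$ for some $f\in\cV[[\ve]]$, and this $f$ is unique. Thus the local Hamiltonian structures of the hierarchy are mutually compatible, and the maximal number of independent ones over $\mathbb C[[\ve]]$ is given by \eqref{count}.
\end{thm}

The proof needs four lemmas. By analytic continuation we may shrink $U$, so let it be a polydisc in the coordinates $u^i$. We write $\p_i=\p/\p u^i$ and $u^{i,s}=\p_x^su^i$. Since $(L_\infty^{1/n})_+=\La+c$ with a function $c$, the first flow at $\ve=0$ is $\lm_t=p\lm_x-p\lm'c_x$. Evaluating at $p=p_i$ we obtain
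\begin{equation}\label{hydro}
u^i_t=p_i\,u^i_x,\qquad i=1,\dots,N.
\end{equation}
Introduce the functions
\[\kappa_i=\frac1{\lm''(p_i)},\quad \tau_i=\frac{\lm'''(p_i)}{2\lm''(p_i)},\quad y_{ij}=\frac1{p_i-p_j},\quad h_i=\frac{\sqrt{\kappa_i}}{p_i},\quad \gamma_{ij}=\sqrt{\kappa_i}\sqrt{\kappa_j}\;y_{ij}^2,\]
so that $\eta_i=h_i^{-2}$. The $\gamma_{ij}$ are the usual rotation coefficients of a Hurwitz space of genus zero \cite{Dubrovin}. When $N=2$ we have $m=n$, and we write
\begin{equation}\label{N2}
\lm=p^m\frac{p-P}{p-Q},\qquad W=mp^2-\bigl((m-1)P+(m+1)Q\bigr)p+mPQ.
\end{equation}

\begin{lem}\label{lem-var}
For distinct indices $i,j,k$ we have
\begin{gather}
\p_kp_i=-\kappa_k\Bigl(y_{ik}+\frac1{p_k}\Bigr),\qquad \p_ip_i=-\kappa_i\Bigl(\tau_i+\frac1{p_i}\Bigr),\qquad \p_i(p_i-p_k)=-\kappa_i(\tau_i+y_{ik}),\label{var1}\\
\p_k\log\kappa_i=2\kappa_ky_{ik}^2,\qquad \p_k\tau_i=\kappa_ky_{ik}^2(3y_{ik}-\tau_i),\label{var2}\\
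\Gamma_{ik}:=\frac{\p_kp_i}{p_k-p_i}=\p_k\log h_i=\gamma_{ik}\frac{h_k}{h_i},\qquad \p_k\gamma_{ij}=\gamma_{ik}\gamma_{kj}.\label{var3}
\end{gather}
Moreover, $\p_ip_i$ does not vanish identically.
\end{lem}

\begin{proof}
Let $e_k(p)=\kappa_k\bigl(\frac1{p-p_k}+\frac1{p_k}\bigr)$. By \eqref{W}, the function $\lm'e_k$ is a tangent vector $\delta\lm$. Its value at $p_l$ is $\delta_{kl}$, so $\p_k\lm=\lm'e_k$. Differentiating $\lm'(p_i)=0$ gives \eqref{var1}. In particular $\p_kp_i=-e_k(p_i)$, and so
\[\p_k\bigl(\lm''(p_i)\bigr)=(2\lm''e_k')(p_i),\qquad \p_k\bigl(\lm'''(p_i)\bigr)=(3\lm'''e_k'+3\lm''e_k'')(p_i).\]
This gives \eqref{var2}. Then the three expressions for $\Gamma_{ik}$ all equal $\kappa_ky_{ik}^2p_i/p_k$, and $\p_k\log\gamma_{ij}=\kappa_k(y_{ik}-y_{jk})^2=\gamma_{ik}\gamma_{kj}/\gamma_{ij}$.

Suppose that $\tau_i+1/p_i$ vanishes identically. Applying $\p_k$ we get $\kappa_ky_{ik}^3(p_i+2p_k)/p_k=0$, so $p_i=-2p_k$ for all $k\ne i$. For $N\ge3$ this is impossible, because the $p_k$ are distinct. For $N=2$ it is impossible, because $(p_1+p_2)^2/(p_1p_2)$ is not constant by \eqref{N2}.
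\end{proof}

The last step of the next proof is a leading monomial argument that is familiar in the deformation theory of such systems; see for example \cite{LWZ}.

\begin{lem}\label{lem-order}
Let $\cQ\ne0$ be a skew-adjoint matrix over $\cA[\p_x]$ that is invariant under \eqref{hydro}. Then $\cQ=G\p_x+\Xi$, where $G=\diag(g_i(u))\ne0$ and the entries of $\Xi$ are linear forms in $u_x$.
\end{lem}

\begin{proof}
Each homogeneous component of $\cQ$ is skew-adjoint and invariant, so we may assume that $\cQ$ is homogeneous. For the flow \eqref{hydro} we have $F'=V\p_x+C$, where $V=\diag(p_i)$ and $C_{ij}=\p_jp_i\,u^i_x$. Let $\cQ=\cQ_\ell\p_x^\ell+\cdots$ with $\cQ_\ell\neq0$. The coefficient of $\p_x^{\ell+1}$ in \eqref{inv} gives $[V,\cQ_\ell]=0$, so $\cQ_\ell$ is diagonal. Skew-adjointness then forces $\ell\ge1$. For the $i$-th diagonal entry $q$ of $\cQ_\ell$, the coefficient of $\p_x^\ell$ gives
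\begin{equation}\label{transport}
(\p_t-p_i\p_x)\,q=\bigl(2\,\p_ip_i\,u^i_x-(\ell+1)(p_i)_x\bigr)q.
\end{equation}

Fix $i$ with $q\ne0$, and call the variables $u^{j,s}$ with $j\ne i$, $s\ge1$ foreign. The length of a monomial is the number of its foreign factors, and its weight is the sum of their orders $s$. Neither side of \eqref{transport} lowers the length. Let $q_*$ be the part of $q$ that has the least length $k$ and, for this length, the greatest weight $w$. The part of \eqref{transport} of length $k$ and weight $w+1$ is
\[\sum_{j\ne i,\ s\ge1}(p_j-p_i)\,u^{j,s+1}\frac{\p q_*}{\p u^{j,s}}=0.\]
If $k>0$, take a foreign $u^{j,s}$ in $q_*$ with maximal $s$. The coefficient of $u^{j,s+1}$ in the sum is then nonzero, a contradiction. So $k=0$, and setting the foreign variables to zero turns $q$ into a polynomial $\bar q\ne0$.

Modulo the foreign variables, the derivation $\p_t-p_i\p_x$ kills the functions of $u$. It sends $u^{i,1}$ to $\p_ip_i\,(u^{i,1})^2$, and for $s\ge2$ it sends $u^{i,s}$ to $(s+1)\p_ip_i\,u^{i,1}u^{i,s}$ plus a polynomial in $u^{i,1},\dots,u^{i,s-1}$. The right hand side of \eqref{transport} becomes $(1-\ell)\p_ip_i\,u^{i,1}\bar q$. Order the monomials lexicographically, with higher derivatives first, and let $\prod_s(u^{i,s})^{k_s}$ be the leading monomial of $\bar q$. Comparing the coefficients of its product with $u^{i,1}$, and using $\p_ip_i\not\equiv0$, we find
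\[k_1+3k_2+4k_3+\cdots=1-\ell.\]
Hence $\ell=1$ and all $k_s=0$. By homogeneity $q$ has degree zero, so $\cQ$ has degree one.
\end{proof}

For nondegenerate Hamiltonian operators the next lemma is a form of the flatness conditions of \cite{Tsarev,Ferapontov}. We need it for operators that are merely invariant.

\begin{lem}\label{lem-lame}
In Lemma \ref{lem-order} we have $g_i=\phi_i(u^i)\,\eta_i$ for some functions $\phi_i$ of one variable, and the vector field $Z=\sum_k\phi_k(u^k)\p_k$ satisfies
\begin{equation}\label{killing}
Z\log\gamma_{ij}=-\tfrac12(\phi_i'+\phi_j'),\qquad i\ne j.
\end{equation}
\end{lem}

\begin{proof}
For $\ell=1$, equation \eqref{transport} says that $\p_jg_i=-2\Gamma_{ij}g_i$ for $j\ne i$. By \eqref{var3}, the function $g_ih_i^2$ therefore depends only on $u^i$. Skew-adjointness and the off-diagonal coefficients of $\p_x$ in \eqref{inv} give
\[\Xi_{ii}=\tfrac12(g_i)_x,\qquad \Xi_{ij}=\Gamma_{ij}g_j\,u^i_x-\Gamma_{ji}g_i\,u^j_x.\]
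The terms of order zero in \eqref{inv} are
\[\Xi_t-V\Xi_x=C\,\Xi+\Xi\,(C^T-V_x)+G\,(C^T-V_x)_x.\]
Take the coefficient of $u^i_xu^j_x$ in the $(i,j)$ entry, $i\neq j$. The terms with $\p_ip_i$ and $\p_jp_j$ cancel, and after division by $p_j-p_i$ we get
\[\p_j(\Gamma_{ij}g_j)+\Gamma_{ij}^2g_j+\Gamma_{ji}^2g_i=\tfrac12\Gamma_{ij}\p_jg_j-\tfrac12\Gamma_{ji}\p_ig_i-g_i\p_i\Gamma_{ji}-\sum_{k\ne i,j}\Gamma_{ik}\Gamma_{jk}g_k.\]
Substitute $g_k=\phi_k/h_k^2$ and \eqref{var3}, and multiply by $h_ih_j$. The result is
\[\phi_i\p_i\gamma_{ij}+\phi_j\p_j\gamma_{ij}+\sum_{k\ne i,j}\phi_k\gamma_{ik}\gamma_{kj}+\tfrac12(\phi_i'+\phi_j')\gamma_{ij}=0,\]
which is \eqref{killing}, since $\gamma_{ik}\gamma_{kj}=\p_k\gamma_{ij}$.
\end{proof}

\begin{lem}\label{lem-rigid}
If $\phi_1(u^1),\dots,\phi_N(u^N)$ satisfy \eqref{killing}, then $\phi_1=\dots=\phi_N=f$ for some $f\in\cV$.
\end{lem}

\begin{proof}
Assume first that $N\ge3$.

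\emph{Step 1: $Z$ moves the critical points by an infinitesimal M\"obius transformation.} With $\chi_i=\frac12(\phi_i'+Z\log\kappa_i)$, equation \eqref{killing} reads
\[\frac{Zp_i-Zp_j}{p_i-p_j}=\frac{\chi_i+\chi_j}2.\]
Let $\chi(p)$ be the polynomial of degree at most two, depending on $u$, with $\chi(p_i)=Zp_i$ for $i=1,2,3$. The values $\chi(p_i)$, $\chi'(p_i)$ satisfy the same linear equations as $Zp_i$, $\chi_i$, and so do the differences. The equations with $i,j\le3$ show that $\chi_i=\chi'(p_i)$ for $i\le3$. For $j>3$, the equations $(1,j)$ and $(2,j)$ show that both differences vanish. Thus for all $i$
\begin{equation}\label{mob}
Zp_i=\chi(p_i),\qquad Z\log\kappa_i=2\chi'(p_i)-\phi_i',\qquad Zy_{ij}=-\chi'(p_i)\,y_{ij}+\tfrac12\chi'',
\end{equation}
where the third formula follows from the first.

\emph{Step 2: the third derivatives.} For distinct $i,j,k$, Lemma \ref{lem-var} gives
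\[\p_i\log\frac{\gamma_{ij}}{\gamma_{ik}}=\kappa_i(y_{ij}-y_{ik})\,(3y_{ij}+3y_{ik}+2\tau_i).\]
Since $[Z,\p_i]=-\phi_i'\p_i$, equation \eqref{killing} shows that $Z$ multiplies the left hand side by $-\phi_i'$. By \eqref{mob}, it multiplies the nonzero factor $\kappa_i(y_{ij}-y_{ik})$ by $\chi'(p_i)-\phi_i'$. So it multiplies the last factor by $-\chi'(p_i)$, which means that
\begin{equation}\label{Ztau}
Z\tau_i=-\chi'(p_i)\,\tau_i-\tfrac32\chi''.
\end{equation}
Consider the rational function $\Phi=Z\lm+\chi\lm'$ of $p$. As $Zp_i=\chi(p_i)$, we have $\Phi(p_i)=\phi_i$ and, for $s\ge1$,
\[\Phi^{(s)}(p_i)=Z\bigl(\lm^{(s)}(p_i)\bigr)+s\,\chi'(p_i)\lm^{(s)}(p_i)+\tbinom s2\chi''\lm^{(s-1)}(p_i).\]
By \eqref{mob} and \eqref{Ztau} this equals $\phi_i'\lm^{(s)}(p_i)$ for $s=1,2,3$. Hence
\begin{equation}\label{jet}
\Phi=\phi_i+\phi_i'\cdot(\lm-u^i)+O\bigl((p-p_i)^4\bigr).
\end{equation}

\emph{Step 3: a quadratic differential.} Write $\frac d{d\lm}=\frac1{\lm'}\frac d{dp}$ and put
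\[\Psi=(\lm')^2\,\frac{d^3\Phi}{d\lm^3}.\]
This rational function can have poles only at the $p_i$, at the roots of $\sB$, and at $0,\infty$. By \eqref{jet}, $d^2\Phi/d\lm^2$ is regular at $p_i$, so $\Psi(p_i)=0$. At a root of $\sB$, the function $1/\lm$ is a local coordinate and $\Phi$ has at most a double pole. There $d^3\Phi/d\lm^3=O(\lm^{-4})$ and $\lm'=O(\lm^2)$, so $\Psi$ is regular. Finally, \eqref{W} gives
\begin{equation}\label{growth}
\Phi=O(p^{m-1})\quad(p\to0),\qquad \Phi=O(p^{n+1})\quad(p\to\infty),
\end{equation}
and $\lm'$ has the exact orders $p^{m-1}$ and $p^{n-1}$ at these points. So $\Psi=O(p^{-3})$ at zero and $\Psi=O(p^{-1})$ at infinity. Thus $p^3\Psi$ is a polynomial of degree at most two with $N\ge3$ zeros, and it vanishes.

It follows that $\Phi=f(\lm)$ for a polynomial $f$ of degree at most two, whose coefficients may depend on $u$. By \eqref{jet}, $f(u^i)=\phi_i(u^i)$ and $f'(u^i)=\phi_i'(u^i)$. Differentiating the first relation and using the second, we see that the polynomial $\p_kf$ vanishes at all the $u^i$. So $f$ has constant coefficients. If $m\ge2$, then \eqref{growth} gives $f(0)=0$. If $n\ge2$ or $m\le-2$, then $\lm^2$ grows faster than \eqref{growth} allows, so $f_2=0$. Thus $f\in\cV$.

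\emph{The case $N=2$, $m=1$.} In \eqref{N2} put $\rho^2=Q(Q-P)$. Then $p_{1,2}=Q\pm\rho$, $u^1-u^2=4\rho$ and $\kappa_{1,2}=\pm\rho/2$, so $\gamma_{12}^2=-\frac14(u^1-u^2)^{-2}$. Equation \eqref{killing} becomes
\[2(\phi_1-\phi_2)=(u^1-u^2)(\phi_1'+\phi_2').\]
Applying $\p_1\p_2$ gives $\phi_1''(u^1)=\phi_2''(u^2)$, so $\phi_2$ is a polynomial $f$ of degree at most two. The pair $(f,f)$ is a solution, and after subtracting it we have $\phi_2=0$. Applying $\p_2$ then gives $\phi_1'=0$, and so $\phi_1=0$.

\emph{The case $N=2$, $m\ge2$.} Put $\Omega=\gamma_{12}^2$ and $K=\Omega^{-1}\p_1\p_2\log\Omega$. From \eqref{killing} and $[Z,\p_i]=-\phi_i'\p_i$ we get $ZK=0$. Let $\mu_1=\tau_1(p_1-p_2)$ and $\mu_2=\tau_2(p_2-p_1)$. Lemma \ref{lem-var} gives
\[\p_1\p_2\log\kappa_i=\Omega\,(8+4\mu_i),\qquad \p_1\p_2\log(p_1-p_2)=-\Omega\,(7+2\mu_1+2\mu_2+\mu_1\mu_2),\]
and therefore $K=4(\mu_1+3)(\mu_2+3)+8$. By \eqref{W},
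\[\mu_1=1+(p_1-p_2)\Bigl(\frac{m-1}{p_1}-\frac2{p_1-Q}\Bigr),\]
and symmetrically for $\mu_2$. So $K$ is a rational function of $P/Q$. Take $Q=1$ and $P\to0$, so that $p_1\to0$ and $p_2\to(m+1)/m$. Then $\mu_1\to\infty$ and $\mu_2+3\to1-m\ne0$, so $K$ is not constant. Scaling $(P,Q)$ preserves $K$ and multiplies $u^1,u^2$ by a common factor. Hence both $Z$ and $u^1\p_1+u^2\p_2$ annihilate $K$, and they are proportional. Thus $\phi_1(u^1)/u^1=\phi_2(u^2)/u^2$ is a constant, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
The operators $\cP[f]$ are invariant by Theorems \ref{thm-flows} and \ref{thm-ham}, and $f\mapsto\cP[f]|_{\ve=0}$ is injective on $\cV$ by Proposition \ref{prop-diag}.

Conversely, let $\cP=\ve^k\cQ+O(\ve^{k+1})$ be skew-adjoint and invariant, with $\cQ\ne0$. Then $\cQ$ is invariant under \eqref{hydro}. By Lemmas \ref{lem-order}--\ref{lem-rigid}, it has order one and leading coefficient $\diag(f(u^i)\eta_i)$ for some $f\in\cV$. By Proposition \ref{prop-diag}, the operator $\cP[f]|_{\ve=0}$ has the same leading coefficient. Their difference is invariant and contains no $\p_x$, so it vanishes by Lemma \ref{lem-order}. Hence $\cP-\ve^k\cP[f]=O(\ve^{k+1})$, and induction on $k$ completes the proof.
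\end{proof}

\section{Conclusion}

The conditions \eqref{adm} have a simple meaning. Regard $f$ as the holomorphic vector field $f(z)\p_z$ on the Riemann sphere of the spectral parameter. Then $f\in\cV$ exactly when this field vanishes at $\lm(0)$ if $\lm$ is ramified at $p=0$, and at $\lm(\infty)$ if $\lm$ is ramified at $p=\infty$. We have shown that these vector fields parametrize the local Hamiltonian structures of the hierarchy. The three structures of the Ablowitz-Ladik hierarchy thus come from the three M\"obius vector fields, and they survive precisely when $\lm$ is unramified at both points.

Our classification does not concern nonlocal operators, and we do not prove the conjectures of \cite{Brini,BCRR} on Gromov-Witten invariants. The results do bear on how these can be approached. When $\cP_1$ exists, the value $\frac1{24}$ in Theorem \ref{thm-ci} is the one expected of a topological deformation, and one may try to extend the theorem proved in \cite{LWZ} for the Ablowitz-Ladik hierarchy. When $m,n\ge2$, Theorem \ref{thm-class} shows that a proof cannot rest on a local bihamiltonian structure of the hierarchy.

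\end{document}
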